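\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\MW}{\mathrm{MW}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Fr}{\mathrm{Fr}}

\title[Conic bundles and approximation on K3 surfaces]{Conic bundles on rational elliptic surfaces and simultaneous approximation on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Elliptic fibrations, Rational elliptic surfaces, K3 surfaces, Weak approximation.}

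\begin{abstract}
Let $X$ be a K3 surface over a number field, obtained by a quadratic base change from a rational elliptic surface with irreducible fibers. We prove that, after a finite extension of the field, rational points approximate every adelic point whose components lie on sections coming from the rational surface. The section can be chosen independently at each place, and no place is excluded. On a general surface of this ten-dimensional family these sections are all the smooth rational curves, and they cover more than $99.6\%$ of the points modulo every large prime of degree one. The result follows from a theorem on elliptic K3 surfaces which holds over the ground field. Its proof uses the genus 1 fibrations induced by conic bundles to move an adelic point at one place while keeping it almost fixed at the others.
\end{abstract}

\maketitle

\section{Introduction}

A K3 surface can carry several genus 1 fibrations, and much of what is known about its rational points comes from moving along their fibers in turn. This is one of the main reasons for classifying the fibrations. For the double covers of rational elliptic surfaces, Garbagnati and Salgado \cite{GS} describe them by linear systems on the rational surface. They show in particular that a conic bundle induces a genus 1 fibration, and they determine its singular fibers. Here we show that the singular fibers themselves have an arithmetic use: they allow one to approximate at different places independently.

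Skorobogatov conjectured that the rational points of a K3 surface $X$ over a number field $k$ are dense in the Brauer--Manin set. If $X(k)\neq\emptyset$, this predicts weak weak approximation, i.e.\ the density of $X(k)$ in the product of the $X(k_v)$ over all but finitely many places $v$ (see \cite[Section 1.2]{KNS}). The prediction has two parts. Rational points should be dense at each place, and their behavior at one place should not constrain their behavior at the others.

Genus 1 fibrations give Zariski density (\cite{BT}, \cite{vL}) and the Hilbert property (\cite{CZ}, \cite{D}). Swinnerton-Dyer \cite{SD} used them to prove 2-adic density on certain diagonal quartics. The closest results to ours concern the Kummer surface of $E\times E$, for an elliptic curve $E$ over $\Q$. After work of Pannekoek \cite{P}, Konstantinou, Navone and Spencer \cite{KNS} proved $p$-adic density for each large prime $p$ when $E$ has a rational point of order 2 and no complex multiplication. For curves with neither, they proved simultaneous density at an infinite set of primes. These primes are chosen so that the orders of the local groups are essentially coprime. The restriction reflects a general difficulty. One approximates by multiples $nP$ of a known point, each place imposes a congruence on $n$, and the congruences may be incompatible as soon as the local groups have a common factor.

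Our main result, Theorem \ref{theo: main}, removes this difficulty for a large class of elliptic K3 surfaces. For each place $v$, let $M_v$ be the subgroup of the Mordell--Weil group generated by the sections which meet the zero section transversally in exactly two points, both defined over $k_v$. The theorem says that
$$\big(\sigma_v(t_v)\big)_v\ \in\ \overline{X(k)}\ \subset\ \prod_v X(k_v)\qquad\text{for all }\sigma_v\in M_v\text{ and }t_v\in\PP^1(k_v).$$
No compatibility among the $\sigma_v$ is required. The places of bad reduction and the infinite places are included, and the field is not extended.

The idea is the following. Two sections $C$, $C'$ meeting twice form a fiber of type $I_2$ of a second fibration. The multiplication maps of this second fibration are not defined at the nodes of $C\cup C'$. We use this to choose a map which, at one given place, stretches a very small arc through a node along $C'$, and which is close to the identity at prescribed points at the other places. So $C$ can be replaced by $C'$ at one place at a time.

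On a double cover of a rational elliptic surface $R$, such pairs of sections come from reducible fibers of conic bundles on $R$. If the elliptic fibration on $R$ has irreducible fibers, we show that they generate the whole lattice $\MW(R)\simeq E_8$, for every choice of the branch fibers (Theorem \ref{theo: double covers}). For a general such surface, every adelic point whose components lie on smooth rational curves is thus a limit of rational points. In Section \ref{sec: size} we show that these curves cover more than $99.6\%$ of the points modulo every large prime of degree one. Section \ref{sec: example} gives explicit examples over $\Q$.

We do not prove weak weak approximation for these surfaces. The independence of the places is obtained on the closures of the sections, and we say nothing about the remaining local points.

\section{Definitions and notation}

Let $k$ be a number field. A place of $k$ may be finite or infinite. Let $X$ be a K3 surface over $k$ and let $\E:X\ra\PP^1$ be an elliptic fibration with zero section $O$, both defined over $k$. We denote by $\MW(\E)$ the group of sections defined over $k$. We identify a section $\sigma$ with its image, so $\sigma(k_v)$ is the set of $k_v$-points of this curve. The translation by $\sigma$ is an automorphism $\tau_\sigma$ of $X$. We refer to \cite{SS} for the basic facts on elliptic surfaces.

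\begin{definition}\label{defi: split}
A section $\delta\in\MW(\E)$ is split at the place $v$ if it meets $O$ transversally in exactly two points, and both are defined over $k_v$. We denote by $M_v$ the subgroup generated by the sections which are split at $v$, and by $\Omega_v$ the closure of $\bigcup_{\sigma\in M_v}\sigma(k_v)$ in $X(k_v)$.
\end{definition}

If $\delta$ is split at $v$, then so is $-\delta$. Moreover $\delta$ has infinite order, because in characteristic zero a non-zero torsion section is disjoint from $O$.

\subsection{Closures of rational points}
For a finite set of places $S$, let $Z_S$ be the closure of $X(k)$ in $\prod_{v\in S}X(k_v)$.

\begin{lemma}\label{lemma: stability}
Let $g:X\dashrightarrow X$ be a rational map over $k$ and let $(x_v)\in Z_S$. If $g$ is defined at every $x_v$, then $(g(x_v))\in Z_S$.
\end{lemma}
\proof A rational point close to $(x_v)$ lies in the domain of $g$, and its image is a rational point close to $(g(x_v))$.\endproof

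\begin{lemma}\label{lemma: recurrence}
Let $\gamma$ be an element of a compact metrizable abelian group. There are integers $n_i\ra+\infty$ such that $n_i\gamma\ra0$, and hence also $-n_i\gamma\ra 0$.
\end{lemma}
\proof Take a convergent subsequence $r_i\gamma$ of the multiples of $\gamma$ with $r_{i+1}-r_i\ra+\infty$, and put $n_i=r_{i+1}-r_i$.\endproof

\subsection{Fibers of type $I_2$}\label{subsec: Tate}
We recall the uniformization of a neighborhood of a multiplicative fiber, due to Kodaira and Tate; see \cite[V.9]{BHPV}, \cite[Chapter V]{Sil} and \cite[Chapter VII]{DR}.

Let $K$ be a completion of $k$ and let $\varphi:X\ra\PP^1$ be a genus 1 fibration over $K$. Let $s$ be a coordinate on the base, $X_s$ the fiber over $s$ and $J_s$ its Jacobian. Assume that $X_0=C\cup C'$ is of type $I_2$, with components and nodes defined over $K$. Fix a node $o$, and a local analytic section $e$ through a point of $C\setminus C'$. Then there is a convergent series
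$$q(s)=q_0s^2(1+O(s)),\qquad q_0\in K^*,$$
and, for all small $s\in K^*$, an isomorphism of groups between $K^*/q(s)^{\Z}$ and $X_s(K)$ with origin $e(s)$. We denote by $[z]_s\in X_s(K)$ the point corresponding to $z\in K^*$. These isomorphisms can be chosen so that the following hold.
\begin{itemize}
\item[i)] The map $(z,s)\mapsto[z]_s$ extends to a local analytic isomorphism along $K^*\times\{0\}$, and identifies $K^*\times\{0\}$ with $(C\setminus C')(K)$.
\item[ii)] The map $(z,s)\mapsto[zs]_s$ extends to a local analytic isomorphism along $K^*\times\{0\}$, and identifies $K^*\times\{0\}$ with $(C'\setminus C)(K)$.
\item[iii)] There are analytic coordinates $(x,y)$ at $o$ with $s=xy$, $C=\{y=0\}$ and $C'=\{x=0\}$. If $xy\neq0$, the point $(x,y)$ is $[x]_{xy}$.
\end{itemize}
Indeed, over the ring of convergent series in $s$, the surface is the minimal regular model of an elliptic curve with split multiplicative reduction, that is, of a Tate curve with parameter $q(s)$. This model is the quotient by $z\mapsto q(s)z$ of the union of the charts with coordinates $(z/s^i,s^{i+1}/z)$, $i\in\Z$. Replacing $z$ by $1/z$ if necessary, $o$ is the origin of the chart $i=0$.

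\section{The genus 1 fibration defined by two sections}\label{sec: local}

In this section we construct the maps which move a point at a single place. We fix a place $w$, a section $\delta$ which is split at $w$, and any $\sigma\in\MW(\E)$. We put $K=k_w$ and
$$C=\sigma,\qquad C'=\sigma+\delta,\qquad \Gamma_m=\sigma+m\delta\quad(m\geq2),$$
where the sums are taken in $\MW(\E)$. The curves $C$ and $C'$ meet transversally in two $K$-points. We call one of them $o$.

The reduced curve $D=C\cup C'$ has trivial dualizing sheaf, so $\mathcal{O}_X(D)|_D\simeq\mathcal{O}_D$ by adjunction. Since $H^1(X,\mathcal{O}_X)=0$, the system $|D|$ is a pencil without base points. It defines a genus 1 fibration $\varphi:X\ra\PP^1$ over $k$, whose fiber over $s=0$ is $D$. We use for it the notation of Section \ref{subsec: Tate}.

The fibration $\varphi$ need not have a section. However, a fiber $F$ of $\E$ over a rational point satisfies $F\cdot D=2$. For $P$ on a smooth fiber $X_s$ and $j\in\Z$ we can therefore put
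\begin{equation}\label{eq: g_j}
\psi(P)=\mathcal{O}_{X_s}(2P-F|_{X_s})\in J_s,\qquad g_j(P)=P+2j\,\psi(P)\in X_s .
\end{equation}
Each $g_j$ is a rational map $X\dashrightarrow X$ over $k$, defined on all the smooth fibers of $\varphi$.

\begin{proposition}\label{prop: stretching}
There is an integer $N\geq1$ such that, for every sufficiently large multiple $m$ of $N$, there is a sign $\pm$ with the following property. For every $c\in(C'\setminus C)(K)$ and every $j$ with $\pm j$ large, there is a point $P_j\in\Gamma_m(K)$ on a smooth fiber of $\varphi$, and
$$g_j(P_j)\ra c\qquad\text{as }\ \pm j\ra+\infty .$$
\end{proposition}

\proof We first find the tangent direction of $\Gamma_m$ at $o$. The smooth locus of $\E$ is a group scheme, and $\delta$ vanishes at $\E(o)$. Hence every $\Gamma_m$ passes through $o$. Let $u$ and $u'$ be the tangent vectors to $C$ and $C'$ at $o$ which lift a given non-zero tangent vector of $\PP^1$. The corresponding tangent vector to $\Gamma_m$ is $u+m(u'-u)=(1-m)u+mu'$. So, in the coordinates of iii), the curve $\Gamma_m$ is given near $o$ by
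\begin{equation}\label{eq: slope}
y=a_mx\,(1+O(x)),\qquad a_m=\alpha\,\frac{m}{1-m},
\end{equation}
where $\alpha\in K^*$ does not depend on $m$. Let $P(x)$ be the point of $\Gamma_m$ with small coordinate $x\in K^*$. It is the point $[x]_s$ of the smooth fiber over $s=a_mx^2(1+O(x))$.

Next we compute $\psi(P(x))$. The divisor $F|_{X_s}-e(s)$ is linearly equivalent to a unique point of $X_s$. These points form a section of $\varphi$ over the field of convergent Laurent series. By properness it extends to $s=0$, where it meets $D$ at a smooth point. By i) and ii), it has the form $[h(s)]_s$ with
$$h(s)=h_0s^{\epsilon}(1+O(s)),\qquad h_0\in K^*,\quad \epsilon\in\{0,1\}.$$
Thus $\psi([z]_s)$ acts on $X_s(K)$ as the multiplication by $z^2/h(s)$. The multiplication by $q(s)$ acts trivially, so $2\psi(P(x))$ acts as the multiplication by
\begin{equation}\label{eq: lambda}
\lambda(x)=\frac{x^4}{h(s)^2\,q(s)^{1-\epsilon}}=\lambda_m\,(1+O(x)),\qquad \lambda_m=\frac{1}{h_0^2\,q_0^{1-\epsilon}\,a_m^{2}} .
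\end{equation}

The constants $\alpha$, $h_0$, $q_0$ and $\epsilon$ do not depend on $m$. By \eqref{eq: slope} and \eqref{eq: lambda}, there is a real number $r>0$ such that $|\lambda_m|_w=1$ if and only if $|m/(1-m)|_w=r$. If $w$ is infinite, this holds for at most one $m\geq2$, and we take $N=1$. If $w$ lies over the prime $p$, we take for $N$ a positive power of $p$ with $|N|_w<r$. In both cases $|\lambda_m|_w\neq1$ for all large multiples $m$ of $N$.

Fix such an $m$, and choose the sign so that $\lambda_m^j\ra0$ as $\pm j\ra+\infty$. Let $z_c\in K^*$ correspond to $c$ under ii). We put
$$x_j=\frac{\lambda_m^j}{a_mz_c},\qquad P_j=P(x_j),\qquad s_j=\varphi(P_j).$$
Then $x_j$ and $s_j$ are non-zero and tend to $0$. We have $g_j(P_j)=[x_j\lambda(x_j)^j]_{s_j}=[z_js_j]_{s_j}$, where
$$z_j=\frac{x_j\,\lambda_m^j\,(1+O(x_j))^j}{a_mx_j^2\,(1+O(x_j))}=z_c\,\frac{(1+O(x_j))^j}{1+O(x_j)} .$$
The factor $(1+O(x_j))^j$ tends to 1. For finite $w$ this follows from the ultrametric inequality. For infinite $w$ it holds because $x_j$ decreases exponentially, so that $jx_j\ra0$. Hence $z_j\ra z_c$, and $g_j(P_j)\ra c$ by ii).
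\endproof

\section{Independence of the places}

We now prove the main theorem. We first change the section at one place by a split section, and then iterate.

\begin{proposition}\label{prop: one step}
Let $S$ be a finite set of places and let $\sigma_v\in\MW(\E)$, $v\in S$, be such that $\prod_{v\in S}\sigma_v(k_v)\subset Z_S$. Let $w\in S$ and let $\delta$ be split at $w$. Then
\begin{equation}\label{eq: new product}
(\sigma_w+\delta)(k_w)\times\prod_{v\in S,\ v\neq w}\sigma_v(k_v)\ \subset\ Z_S .
\end{equation}
\end{proposition}

\proof We apply Section \ref{sec: local} with $\sigma=\sigma_w$. Let $c\in(C'\setminus C)(k_w)$. For $v\neq w$, let $y_v\in\sigma_v(k_v)$ be a point on a smooth fiber of $\E$. The points $(c,(y_v))$ of this form are dense in the left hand side of \eqref{eq: new product}, and $Z_S$ is closed. So it suffices to show that $Z_S$ meets $\{c\}\times\prod_{v\neq w}U_v$, for any open neighborhoods $U_v\subset X(k_v)$ of the $y_v$.

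Put $t_v=\E(y_v)$. The product of the groups $\E^{-1}(t_v)(k_v)$ is compact. We apply Lemma \ref{lemma: recurrence} to its element $(N\delta(t_v))_{v\neq w}$, with $N$ as in Proposition \ref{prop: stretching}. This gives arbitrarily large multiples $m$ of $N$ such that $\tau_{m\delta}(y_v)\in U_v$ for all $v\neq w$. Only finitely many smooth rational curves lie in fibers of $\varphi$, and $\delta$ has infinite order. We can therefore fix such an $m$, for which Proposition \ref{prop: stretching} holds and none of the curves $\sigma_v+m\delta$ lies in a fiber of $\varphi$.

For $v\neq w$, the set $(\sigma_v+m\delta)(k_v)\cap U_v$ is open and non-empty in $(\sigma_v+m\delta)(k_v)$, hence infinite. So it contains a point $y_v'$ on a smooth fiber of $\varphi$. By Lemma \ref{lemma: stability} applied to $\tau_{m\delta}$, we have
\begin{equation}\label{eq: translated}
\Gamma_m(k_w)\times\{(y'_v)_{v\neq w}\}\ \subset\ \prod_{v\in S}(\sigma_v+m\delta)(k_v)\ \subset\ Z_S .
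\end{equation}

Now we apply Lemma \ref{lemma: recurrence} to the element $(2\psi(y_v'))_{v\neq w}$ of the compact group $\prod_{v\neq w}J_{\varphi(y'_v)}(k_v)$. We obtain integers $j_i$, of the sign given by Proposition \ref{prop: stretching} and with $|j_i|\ra\infty$, such that $g_{j_i}(y'_v)\ra y'_v$ for all $v\neq w$. Let $P_{j_i}\in\Gamma_m(k_w)$ be the points which that proposition attaches to $c$. By \eqref{eq: translated} and Lemma \ref{lemma: stability},
$$\big(g_{j_i}(P_{j_i}),\,(g_{j_i}(y'_v))_{v\neq w}\big)\in Z_S .$$
These points converge to $(c,(y'_v))$, which therefore lies in $Z_S$.
\endproof

\begin{theorem}\label{theo: main}
Let $\E:X\ra\PP^1$ be an elliptic K3 surface over a number field $k$, and let $\Omega_v$ be as in Definition \ref{defi: split}. Then the closure of $X(k)$ in $\prod_vX(k_v)$ contains $\prod_v\Omega_v$. Both products run over all the places of $k$.
\end{theorem}

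\proof By the definition of the product topology, it suffices to prove that $\prod_{v\in S}\sigma_v(k_v)\subset Z_S$ for every finite set $S$ and all $\sigma_v\in M_v$. If all the $\sigma_v$ are equal to $O$, this is weak approximation on $O\simeq\PP^1$. In general each $\sigma_v$ is a finite sum of sections which are split at $v$. We add them one at a time by Proposition \ref{prop: one step}.\endproof

\begin{rem}{\rm The approximating points are obtained from points of $O$ by compositions of translations and of the maps \eqref{eq: g_j}. So they lie on rational curves defined over $k$. These curves depend on $S$, on the $\sigma_v$ and on the required precision.}\end{rem}

\section{K3 surfaces obtained from rational elliptic surfaces}\label{sec: double covers}

The aim of this section is to compute the groups $M_v$ on the surfaces studied in \cite{GS}. Let $R\ra\PP^1$ be a rational elliptic surface over $k$, with a section and with geometrically irreducible fibers. Equivalently, $R$ is the blow up of a del Pezzo surface of degree 1 in the base point of its anticanonical pencil. Let $f:\PP^1\ra\PP^1$ be a map of degree 2 over $k$, with branch points $b_1$ and $b_2$. The minimal resolution $X$ of the base change of $R$ by $f$ is a K3 surface with an elliptic fibration $\E$, see \cite[Section 2]{GS}.

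The geometric Mordell--Weil lattice $M$ of $R$ is the positive definite lattice $E_8$. For $\delta\neq0$ the height formula \cite[Section 11]{SS} reads
\begin{equation}\label{eq: height}
\langle\delta,\delta\rangle=2+2\,(\delta\cdot O)_R .
\end{equation}
We identify the sections of $R$ with their pull backs to $X$. A section $\delta$ of height 4 meets $O$ transversally in one point of $R$, over a point $t_\delta\in\PP^1$. The two curves then form a reducible fiber of a conic bundle on $R$. If $t_\delta\notin\{b_1,b_2\}$, their pull backs meet transversally in exactly two points, which lie over $f^{-1}(t_\delta)$. The fibration $\varphi$ of Section \ref{sec: local} is the one induced by this conic bundle, as in \cite[Sections 3 and 5]{GS}.

\begin{lemma}\label{lemma: generation}
The sections $\delta$ of height 4 with $t_\delta\notin\{b_1,b_2\}$ generate $M$.
\end{lemma}

\proof For $i=1,2$, let $\Lambda_i\subset M$ be the subgroup of the sections which vanish at $b_i$. By \eqref{eq: height} it contains no root. A section $\delta$ of height 4 lies in $\Lambda_i$ if and only if $t_\delta=b_i$. The roots generate $M$, so it suffices to write each root $\rho$ as a difference of two vectors of norm 4 outside $\Lambda_1\cup\Lambda_2$.

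The Weyl group is transitive on the roots. We may thus choose the usual coordinates on $E_8$ so that $\rho=\frac12(1,1,1,-1,-1,-1,-1,1)$. Consider the five vectors
$$u_n=e_1+e_2+e_3+e_n\quad(4\leq n\leq7),\qquad u_8=e_1+e_2+e_3-e_8 .$$
They have norm 4 and $\langle u_n,\rho\rangle=1$, so the $u_n-\rho$ also have norm 4. The difference of two distinct $u_n$ is a root. Hence each $\Lambda_i$ contains at most one of the $u_n$ and at most one of the $u_n-\rho$. This excludes at most four values of $n$. For a remaining one we write $\rho=u_n-(u_n-\rho)$.\endproof

\begin{theorem}\label{theo: double covers}
Let $X$ be as above. There is a finite extension $k'$ of $k$ such that the following holds over every number field $L\supset k'$. Choose, for each place $v$ of $L$, a section $\sigma_v\in M$ and a point $x_v\in\sigma_v(L_v)$. Then $(x_v)_v$ is in the closure of $X(L)$.

If the branch fibers are smooth and $X$ has geometric Picard number 10, this applies to every adelic point whose components lie on smooth rational curves.
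\end{theorem}

\proof By Lemma \ref{lemma: generation}, $M$ is generated by finitely many sections $\delta$ of height 4 with $t_\delta\notin\{b_1,b_2\}$. Let $k'$ be a number field over which these sections and the points of $f^{-1}(t_\delta)$ are defined. Then they are split at every place of $L$. So $M\subset M_v$ for all $v$, and Theorem \ref{theo: main} applies.

Under the additional hypotheses, the geometric N\'eron--Severi groups of $R$ and $X$ have the same rank. So the cover involution acts trivially on that of $X$, and it preserves every smooth rational curve $B$. Its fixed locus consists of two curves of genus 1, so it does not fix $B$ pointwise. Hence $B$ is the pull back of a smooth rational curve of self-intersection $-1$ on $R$. Such a curve is a section, because the fibers of $R$ are anticanonical.\endproof

The very general complex surface of this ten-dimensional family has Picard number 10, see \cite[Section 4]{GS}. By the specialization theorem of Andr\'e \cite{A}, there are such surfaces over number fields in every non-empty Zariski open subset of the family.

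\section{The size of the local sets}\label{sec: size}

We now show that the sections account for most of the points modulo a prime. We keep the notation of Section \ref{sec: double covers} and replace $k$ by $k'$. We assume that $R$ has twelve fibers of type $I_1$, that the branch fibers are smooth, and that $X$ has geometric Picard number 10. By the proof of Theorem \ref{theo: double covers}, $M$ is then the full geometric Mordell--Weil group of $\E$.

Let $U\subset\PP^1$ be the complement of the 24 points below the singular fibers of $\E$. We fix a finite set of places $S_0$, containing the infinite ones, with the following properties. Outside $S_0$ the surface $X$ has a smooth projective model, to which $\E$, $O$ and the translations by a basis of $M$ extend. The fibration is smooth over the complement of the closure of $\PP^1\setminus U$, and this closure is \'etale.

We write $E_t$ for the fiber over $t$. The proof of the next proposition adapts the method of Gupta and Murty \cite{GM} for primitive points, which was carried over to function fields by Hall and Voloch \cite{HV}.

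\begin{proposition}\label{prop: count}
Let $v\notin S_0$ be a place with residue field $\F_p$, $p$ prime. The number of $t\in U(\F_p)$ for which the specialization $M\ra E_t(\F_p)$ is not surjective is at most
$$\kappa\, p+O(p^{25/26}),\qquad\text{where }\ \kappa=\sum_{\ell\ \mathrm{prime}}\frac1{\ell^8(\ell-1)}<0.004 .$$
The implied constant does not depend on $v$.
\end{proposition}

\proof Let $i(t)$ be the index of the image of $M$ in $E_t(\F_p)$, and put $T=p^{3/13}$.

Suppose first that $i(t)>T$. The image of $M$ then has at most $n=4p/T$ elements. By the pigeonhole principle, there is a non-zero $\sigma\in M$ which vanishes at $t$ and whose coordinates in a fixed basis are at most $n^{1/8}$ in absolute value. There are $O(n)$ such sections. Each satisfies $0\leq\sigma\cdot O=O(n^{1/4})$ on $X$ by \eqref{eq: height}. Intersection numbers are preserved by reduction, so the reduction of $\sigma$ is different from $O$ and has $O(n^{1/4})$ zeros. This gives $O(n^{5/4})=O(p^{25/26})$ values of $t$.

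If $1<i(t)\leq T$, then $i(t)$ is divisible by a prime $\ell\leq T$, and in particular $\ell\neq p$. Consider the local system $V$ of $\F_\ell$-vector spaces on $U$ with geometric fibers
$$V_t=\{(P,\sigma)\in E_t\times M:\ \ell P=\sigma(t)\}\,/\,\{(\sigma(t),\ell\sigma):\ \sigma\in M\}.$$
It is an extension of the constant system $M/\ell M$ by $E_t[\ell]$. Let $Y_\ell\ra U$ be the finite \'etale cover which parametrizes the linear forms on $V$ that are non-zero on $E_t[\ell]$. Its degree is less than $\ell^{10}$.

We claim that $Y_\ell$ is geometrically connected. The vanishing cycles of $\E$ span the first homology of the fiber, since $X$ is simply connected. So the geometric monodromy on $E_t[\ell]$ contains two transvections with distinct axes, and it is $\SL_2(\F_\ell)$. The module $\F_\ell^2$ is absolutely irreducible and $H^1(\SL_2(\F_\ell),\F_\ell^2)=0$. The Kummer map is injective on $M/\ell M$, because $M$ is the full geometric Mordell--Weil group. By Kummer theory \cite{Ri}, these facts imply that the geometric monodromy of $V$ contains the whole unipotent group $\mathrm{Hom}(M/\ell M,E_t[\ell])$. This group is transitive on the extensions to $V_t$ of a non-zero form on $E_t[\ell]$, and $\SL_2(\F_\ell)$ is transitive on these forms. The claim follows.

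Since $\ell\neq p$, the cover $Y_\ell\ra U$ extends to a finite \'etale cover over the ring of integers of $k_v$. By Abhyankar's lemma and the specialization theorem for tame covers \cite[Expos\'e XIII]{SGA}, its reduction is tame and geometrically connected. By the Hurwitz formula the reduction has genus $O(\ell^{10})$. The Weil bound gives
\begin{equation}\label{eq: Weil}
\#Y_\ell(\F_p)\leq p+O(\ell^{10}\sqrt p).
\end{equation}

Suppose that $\ell$ divides $i(t)$. Then a non-zero linear form on $E_t(\F_p)/\ell E_t(\F_p)$ kills the image of $M$. Let $\Fr$ be the Frobenius. The map $\ell P\mapsto \Fr(P)-P$ identifies $E_t(\F_p)/\ell E_t(\F_p)$ with $E_t[\ell]/(\Fr-1)E_t[\ell]$. So we obtain a non-zero form on $E_t[\ell]$ which vanishes on the subspace $(\Fr-1)V_t\subset E_t[\ell]$. Each of its $\ell-1$ non-zero multiples has $\ell^8$ extensions to $V_t$, and all of them are fixed by $\Fr$. Thus at least $\ell^8(\ell-1)$ points of $Y_\ell(\F_p)$ lie over $t$. By \eqref{eq: Weil}, the number of such $t$ is at most
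$$\frac{p}{\ell^8(\ell-1)}+O(\ell\sqrt p).$$
The sum over $\ell\leq T$ is at most $\kappa p+O(T^2\sqrt p)=\kappa p+O(p^{25/26})$. Finally, $\kappa<\frac1{256}+\frac1{13122}+10^{-6}<0.004$.
\endproof

\begin{corollary}
Under the hypotheses of this section, for all but finitely many places $v$ with prime residue field $\F_p$, the reduction $\overline{\Omega}_v$ of $\Omega_v$ contains more than $99.6\%$ of the points of $X(\F_p)$. Given points $\bar x_v\in\overline\Omega_v$ at finitely many such places, there is a point of $X(k)$ which reduces to all of them. It can be taken arbitrarily close to given points of $\Omega_v$ at finitely many other places.
\end{corollary}

\proof We have $\#X(\F_p)=p^2+O(p)$, and each smooth fiber has $p+O(\sqrt p)$ points. If $M\ra E_t(\F_p)$ is surjective, then $E_t(\F_p)\subset\overline\Omega_v$. So the first assertion follows from Proposition \ref{prop: count}. The others follow from Theorem \ref{theo: main}.\endproof

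\section{Examples}\label{sec: example}

Theorem \ref{theo: main} also applies, with no extension of the field, to surfaces of small Picard number. Let $G\in\Q[t,s]$ have degree at most 4 in $t$ and at most 3 in $s$. Assume that $t^2+sG(t,s)$ defines a smooth curve of bidegree $(4,4)$ in $\PP^1\times\PP^1$. This holds for general $G$. The double cover
$$X:\quad z^2=t^2+s\,G(t,s)$$
is a K3 surface over $\Q$, and the coordinate $t$ defines an elliptic fibration on it. The curve $s=0$ splits into the two sections $O=\{z=t\}$ and $\delta=\{z=-t\}$. They meet transversally at the two rational points over $t=0$ and $t=\infty$, and nowhere else. So $\delta$ is split at every place of $\Q$.

By Theorem \ref{theo: main}, for arbitrary integers $n_v$ and points $t_v\in\PP^1(\Q_v)$, the adelic point $(n_v\delta(t_v))_v$ is a limit of rational points. Approximation by the points of a single section $n\delta$ would instead require $n$ to satisfy a congruence at each finite place involved, and these congruences need not be compatible.

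\end{document}
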